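\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\oE}{\overline E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Generic smoothness of the free boundary in the obstacle problem
for stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We study the obstacle problem for a symmetric stable operator of order $2s$
with a smooth, possibly anisotropic kernel. In every dimension $n\ge2$ and for
every $s\in(0,1)$, we prove that the whole free boundary is a smooth
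hypersurface for a set of obstacles which is open and dense in the $C^\beta$
norm, $1+s<\beta<2$. For $s\le1/2$ the result extends to the
$C^{2,\gamma}$ norm with small $\gamma>0$.
\end{quote}

\section{Introduction}

This paper is concerned with the free boundary in the obstacle problem
\begin{equation}\label{op}
 \left\{\begin{array}{ll}
 \min\{Lu,\,u-\varphi\}=0 & \mbox{in }\bR^n,\\
 u(x)\longrightarrow0 & \mbox{as }|x|\to\infty,
 \end{array}\right.
\end{equation}
where
$$
 Lu(x):={\rm p.v.}\int_{\bR^n}(u(x)-u(x+z))K(z)\,dz .
$$
Throughout, $n\ge2$, $s\in(0,1)$, and the kernel
$K\in C^\infty(\bR^n\setminus\{0\})$ is positive, even and homogeneous of
degree $-n-2s$. Then $-L$ generates a symmetric stable process, and $u$ is
the value function of the optimal stopping problem with payoff $\varphi$. The
free boundary $\p\{u=\varphi\}$ is the optimal stopping boundary.

For $L=(-\Delta)^s$, the regularity theory is due to Silvestre \cite{Si} and
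Caffarelli - Salsa - Silvestre \cite{CSS}. For general kernels,
Caffarelli - Ros-Oton - Serra \cite{CRS} showed that the free boundary splits
into regular points, where $u-\varphi$ grows like $r^{1+s}$, and degenerate
points, where it vanishes to higher order. Optimal estimates were obtained by
Figalli - Ros-Oton - Serra \cite{FRS2} and, in local form, by
Ros-Oton - Torres-Latorre - Weidner \cite{RTW}. Abatangelo - Ros-Oton
\cite{AR} proved that the free boundary is $C^\infty$ near regular points. The
degenerate points, on the other hand, can form a very irregular set even for a
smooth obstacle (see \cite{FR1}).

It is therefore natural to ask whether degenerate points are absent for a
generic obstacle. For the Laplacian this is the conjecture of Schaeffer
\cite{Sc}. It was proved by Monneau \cite{Mo} for $n=2$ and by
Figalli - Ros-Oton - Serra \cite{FRS1} for $n\le4$, and the recent preprints
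\cite{Ki,Six} treat $n=5,6$. For the fractional Laplacian,
Fern\'andez-Real - Ros-Oton \cite{FR1} estimated the generic dimension of the
degenerate set. That this set is generically empty when $n\le3$ was proved by
Fern\'andez-Real - Torres-Latorre \cite{FT} for $s=1/2$ and by
Carducci - Colombo \cite{CC} for all $s$. These three papers rely on the
extension problem and on Almgren's frequency formula. Neither tool is
available for a general kernel, and to our knowledge the question has remained
open in that case.

Our aim is to give an affirmative answer, in H\"older topologies, for all
operators $L$ as above and in all dimensions. There are two main steps. In the
first one, we remove the points at which $u-\varphi$ and $Lu$ are flat. We
multiply both functions by the same cutoff, continue the free boundary
smoothly through the region where both now vanish, and compute the obstacle
from the new solution. This suffices for norms weaker than $C^2$. In the second
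step, for $s\le1/2$, we show that a degenerate point is either flat to an order
$2+\alpha$, or has a contact set of small capacity at all small scales. Points
of the latter kind are removed by counting parameters.

Several ingredients have known sources. The use of convex blow-ups follows
\cite{CRS}. The improvement of semiconvexity in Lemma \ref{decay} combines
Caffarelli's argument in \cite{Ca} with the barrier from Wiener's criterion.
Solutions with a prescribed smooth contact set were constructed for the
fractional Laplacian in \cite{FR1}, also by pseudodifferential methods.

The plan is as follows. Section 2 contains the setting and the main results.
In Section 3 we study solutions near degenerate points: Subsection 3.1 gives a
uniform growth estimate and Subsection 3.2 the alternative just described.
Section 4 treats perturbations of the obstacle, for thin points in
Subsection 4.1 and for flat points in Subsection 4.2. The main results are
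proved in Section 5. Two facts of linear theory are proved in the Appendix.

The letters $C$ and $c$ stand for positive constants which may change at each
occurrence. We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and
$C^\beta:=C^{k,\beta-k}$ for $k<\beta<k+1$.

\section{Setting and Main Results}

The symbol $\cA$ of $L$ and its fundamental solution $G$ are smooth, positive
and even in $\bR^n\setminus\{0\}$. They are homogeneous of degree $2s$ and
$2s-n$, respectively. Put
$$
 \cX:=\{\varphi\in C^\infty(\bR^n)\;|\;\varphi=0\mbox{ outside }B_1,\
 \max\varphi>0\}.
$$
For the solution $u$ of (\ref{op}) we always write
$$
 v:=u-\varphi,\qquad \mu:=Lu,\qquad \Lambda:=\{v=0\}.
$$
We use the following known results, in which $\lambda_*:=\min\{2,1+2s\}$.
\begin{itemize}
\item[(K1)] (\cite[Section 2]{CRS}, \cite[Chapter 4]{FR2}) For continuous
compactly supported obstacles the solution is unique, and $\varphi\mapsto u$ is
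$1$-Lipschitz in $L^\infty$. If $\varphi\in\cX$, then $u\in C^{1+s}$, $\mu$ is
continuous, $u=G*\mu>0$, and $\Lambda$ is a compact subset of $\{\varphi>0\}$.
Moreover $D^2u\ge-C\|\varphi\|_{C^2}$ and $0\le\mu\le C\|\varphi\|_{C^2}$.
\item[(K2)] (\cite[Corollary 1.3]{RTW}) Let $U\in L^\infty(\bR^n)$ solve
$\min\{LU,U-\phi\}=0$ in $B_1$, and set
$N_\beta:=\|U\|_{L^\infty(\bR^n)}+\|\phi\|_{C^\beta(B_1)}$. Then
$\|U\|_{C^\beta(B_{1/2})}\le CN_\beta$ if $\beta<1+s$, and
$\|U\|_{C^{1+s}(B_{1/2})}\le CN_\beta$ if $\beta>1+2s$.
\item[(K3)] (\cite[Corollary 1.4]{RTW}) In the situation of (K2), let
$\beta>1+2s$ and $1+s<\lambda<\lambda_*$. For each
$y\in\p\{U>\phi\}\cap B_{1/2}$ there are $c_y\ge0$ and a unit vector $e$ with
$$
 |(U-\phi)(x)-c_y((x-y)\cdot e)_+^{1+s}|\le CN_\beta|x-y|^\lambda
 \quad\mbox{in }B_{1/4}(y).
$$
The point $y$ is called regular if $c_y>0$.
\item[(K4)] (\cite{CRS}, \cite[Theorem 1.1]{AR}) If $\varphi\in\cX$, then near
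each regular point $\p\Lambda$ is a $C^\infty$ hypersurface with $\Lambda$ on
one side.
\end{itemize}
Since $K$ is smooth, a bound for $U$ in
$L^\infty(\bR^n)\cap C^\gamma(B_{1/2})$, with $\max\{1,2s\}<\gamma\le1+s$,
gives a bound for $LU$ in $C^{\gamma-2s}(B_{1/4})$. We use this together with
(K2).

Define the degenerate set and the class of good obstacles by
\begin{align*}
 D(\varphi)&:=\{x_0\in\Lambda\;|\;\mu(x_0)=0,\
 v(x)=o(|x-x_0|^{1+s})\mbox{ as }x\to x_0\},\\
 \cG&:=\{\varphi\in\cX\;|\;D(\varphi)=\emptyset\}.
\end{align*}
Thus $D(\varphi)$ consists of the free boundary points which are not regular
and of the zeros of $\mu$ in the interior of $\Lambda$. By (K4),
{\it for $\varphi\in\cG$ the free boundary is a compact $C^\infty$
hypersurface, all of whose points are regular.} We can now state our results.

\begin{theorem}\label{main1}
Let $n\ge2$, $s\in(0,1)$ and $1+s<\beta<2$. Then $\cG$ is open and dense in
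$\cX$ with respect to the $C^\beta(\bR^n)$ norm.
\end{theorem}

\begin{theorem}\label{main2}
Let $n\ge2$ and $s\in(0,1/2]$. There is $\alpha>0$, depending only on $L$, such
that $\cG$ is open and dense in $\cX$ with respect to the $C^\beta(\bR^n)$ norm
for every $\beta\in(1+s,2+\alpha)$.
\end{theorem}

\begin{remark}{\rm
(1) By scaling, $B_1$ may be replaced by any ball in the definition of $\cX$.

(2) The good obstacles are smooth, but we do not prove density in the
$C^\infty$ topology. In this respect the results of \cite{FT,CC}, for the
fractional Laplacian and $n\le3$, are stronger.

(3) The condition $s\le1/2$ means that hyperplanes have zero capacity. We do
not know whether Theorem \ref{main2} holds for $s>1/2$.}
\end{remark}

\section{Solutions near the degenerate set}

In Subsection 3.1 we bound the growth at degenerate points in terms of a weak
norm of the obstacle. In Subsection 3.2 we go beyond quadratic growth.

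\subsection{A uniform growth estimate}

The goal of this subsection is the following estimate.

\begin{theorem}\label{growth}
Let $1+s<\lambda<\lambda_*$. There is $C$, depending only on $L$ and
$\lambda$, such that for all $\varphi\in\cX$ and $x_0\in D(\varphi)$,
$$
 v(x)+|x-x_0|^{2s}\mu(x)\le C\|\varphi\|_{C^\lambda}|x-x_0|^\lambda
 \quad\mbox{in }\bR^n .
$$
\end{theorem}

\noindent{\bf Proof.} Let $x_0=0$ and note that $0<\lambda-2s<1$. The seminorm
$[L\varphi]_{C^{\lambda-2s}}$ is at most $C\|\varphi\|_{C^\lambda}$, and it is
invariant under the rescaling
\begin{equation}\label{scal}
 (v,\mu,\varphi)\mapsto
 (r^{-\lambda}v(r\,\cdot),\,r^{2s-\lambda}\mu(r\,\cdot),\,
 r^{-\lambda}\varphi(r\,\cdot)).
\end{equation}

{\it Step 1.} Suppose that, after a rescaling and multiplication by a
constant,
\begin{equation}\label{norm}
 v\le|x|^\lambda\ \mbox{ in }\bR^n,\qquad
 \e:=[L\varphi]_{C^{\lambda-2s}}\le1 .
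\end{equation}
Take cutoffs $\chi\in C_c^\infty(B_4)$ and $\chi_1\in C_c^\infty(B_2)$, equal
to $1$ on $B_3$ and $B_1$, respectively. In $B_2$ we have
$$
 \mu=L(\chi v)+f,\qquad f:=L\varphi-K*((1-\chi)v).
$$
Since $\mu(0)=0$ and $\lambda>2s$, we get $0\le f(0)=\int\chi vK\le C$. Since
$\lambda<1+2s$, all derivatives of positive order of $K*((1-\chi)v)$ are
bounded in $B_2$. Hence $\phi:=G*(\chi_1f)$ splits as $\phi_1+\phi_2$, with
$\|\phi_1\|_{C^\lambda}\le C\e$ and $\|\phi_2\|_{C^4}\le C$. The function
$U:=\chi v+\phi$ is bounded by $C$ and satisfies
\begin{equation}\label{loc}
 LU=\mu,\quad U-\phi=v,\quad\min\{LU,U-\phi\}=0\quad\mbox{in }B_1 .
\end{equation}
By (K2), $v$ and $\mu$ are bounded in a H\"older norm on $B_{1/4}$. As
(\ref{norm}) is invariant under (\ref{scal}), this holds at every scale. In
particular $\mu\le C|x|^{\lambda-2s}$.

{\it Step 2.} By Step 1 it suffices to bound $\sup v(x)/|x|^\lambda$ by
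$C\|\varphi\|_{C^\lambda}$. This supremum is finite by (K3). If the bound
fails, rescaling gives a sequence $(v_k,\mu_k,\varphi_k)$ satisfying
(\ref{norm}) with $\e_k\to0$ and $\sup_{B_1}v_k\ge1/2$. Along a subsequence,
$(v_k,\mu_k)$ converges locally uniformly to a pair $(v,\mu)$ with
$$
 0\le v\le|x|^\lambda,\qquad v\not\equiv0,\qquad\mu\ge0,\qquad\mu(0)=0 .
$$
Every rescaling (\ref{scal}) of this pair satisfies (\ref{loc}) with
$\|U\|_{L^\infty}+\|\phi\|_{C^3}\le C$.

Choose $y\in\p\{v>0\}$ and $\lambda'\in(\lambda,\lambda_*)$. Applying (K3) at a
large scale $R$, we obtain
$$
 |v(x)-c_y((x-y)\cdot e)_+^{1+s}|\le CR^{\lambda-\lambda'}|x-y|^{\lambda'}
 \quad\mbox{in }B_{R/4}(y).
$$
The profile on the left is the blow-up of $v$ at $y$, so it does not depend on
$R$. Thus $v=c_y((x-y)\cdot e)_+^{1+s}$ with $c_y>0$.

For $\xi\in C_c^\infty$ we have $|L\p_e\xi|\le C(1+|x|)^{-n-1-2s}$. Dominated
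convergence therefore gives $\p_e\mu=L\p_ev$ in distributions. In the
half-space $\{(x-y)\cdot e<0\}$ this reads $\p_e\mu=-K*\p_ev<0$, and so $\mu>0$
there. Since $v(0)=\mu(0)=0$, the origin lies on the boundary of the
half-space. This contradicts $v\le|x|^\lambda$. $\square$

\begin{corollary}\label{closed}
Let $\varphi_k\in\cX\setminus\cG$ converge to $\varphi$ in $C^\beta$, where
$\beta>1+s$. Assume that $\mu$ is continuous for the obstacle $\varphi$, which
need not be smooth. Then $D(\varphi)\ne\emptyset$.
\end{corollary}

\noindent{\bf Proof.} Take $x_k\in D(\varphi_k)\subset B_1$, and assume
$x_k\to x_0$. By (K1), $v_k\to v$ uniformly and $\mu_k\to\mu$ in distributions.
Hence the estimate of Theorem \ref{growth}, with some
$\lambda\in(1+s,\min\{\beta,\lambda_*\})$, passes to the limit. It gives
$x_0\in D(\varphi)$. $\square$

\subsection{Flat points and thin points}

In this subsection we assume $s\le1/2$. For $\delta\in(0,1)$ and $j\ge1$, let
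$T_j(\delta)$ be the set of pairs $(x_0,\varphi)$, with $\varphi\in\cX$ and
$|x_0|\le1-1/j$, such that
\begin{itemize}
\item $v(x)\le j|x-x_0|^{2-\delta}$ in $\bR^n$;
\item for each $r\le1/j$, the set $\{\mu>0\}\cap B_r(x_0)$ lies within distance
$\delta r$ of some hyperplane through $x_0$.
\end{itemize}

\begin{theorem}\label{dich}
For each $\delta\in(0,1)$ there are $\alpha\in(0,s)$ and $C$, depending only on
$L$ and $\delta$, such that for all $\varphi\in\cX$ and $x_0\in D(\varphi)$ one
of the following holds.
\begin{itemize}
\item[\rm(1)] {\rm(Thin point)} $(x_0,\varphi)\in T_j(\delta)$ for some $j$.
\item[\rm(2)] {\rm(Flat point)}
$v(x)+|x-x_0|^{2s}\mu(x)\le C\|\varphi\|_{C^3}|x-x_0|^{2+\alpha}$ in $\bR^n$.
\end{itemize}
\end{theorem}

The proof needs some notation and three lemmas. We normalize
$x_0=0\in D(\varphi)$ and $\|\varphi\|_{C^3}=1$, and we put $\lambda:=1+3s/2$.
The size of $\mu$ is measured by
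$$
 m(r):=r^{2s-2}\sup_{B_r}\mu,\qquad
 m^*(r):=\sup_{t>0}\frac{m(tr)}{\omega(t)},\qquad
 \omega(t):=\max\{t^s,t^{\lambda-2}\}.
$$
By Theorem \ref{growth}, $m^*$ is finite. Since
$\omega(tt')\le\omega(t)\omega(t')$, we have $m^*(tr)\le\omega(t)m^*(r)$.

Write $v=G*({\bf1}_{B_r}\mu)+h_r$, and set
$$
 Q(r):=D^2h_r(0)=\int_{|y|>r}D^2G(y)\mu(y)\,dy-D^2\varphi(0).
$$
Integrating over an annulus, we find
\begin{equation}\label{Qt}
 |Q(tr)-Q(r)|\le C\omega(t)m^*(r)\quad\mbox{for all }t>0.
\end{equation}
We also have $0\le G*({\bf1}_{B_r}\mu)\le Cr^2m(r)$, and
$|D^3(h_r+\varphi)|\le Cm^*(r)/r$ in $B_{r/2}$. As $v(0)=0$, Taylor's formula
yields
\begin{equation}\label{taylor}
 \left|v(x)-\nabla h_r(0)\cdot x-\tfrac12Q(r)x\cdot x\right|
 \le Cr^2(m^*(r)+r^s)\quad\mbox{in }B_{r/2}.
\end{equation}
Using $v(x)\le v(x)+v(-x)$, we deduce
\begin{equation}\label{supv}
 \sup_{B_{r/2}}v\le Cr^2(|Q(r)|+m^*(r)+r^s).
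\end{equation}

Fix $c_0>0$ and $b\ge16$ such that, for every probability measure $\nu$ on
$B_1$,
\begin{equation}\label{b}
 G*\nu\ge2c_0\ \mbox{ in }B_1,\qquad G*\nu\le c_0\ \mbox{ outside }B_{b/4}.
\end{equation}
Let $E(r)$ be the least $E\ge0$ for which $v+E|x|^2/2$ is convex in $B_r$. It
is nondecreasing, and bounded by (K1). Define
$$
 \oE(r):=r^s+\sum_{i=0}^\infty b^{-si}E(b^ir),\qquad
 J(r):=\oE(br)-\oE(r).
$$
Then
\begin{equation}\label{J}
 J(r)=(b^s-1)r^s+\sum_{i=0}^\infty b^{-si}\{E(b^{i+1}r)-E(b^ir)\}.
\end{equation}
From $\oE(r)=E(r)+b^{-s}\oE(br)$ we also get
\begin{equation}\label{Eid}
 (1-b^{-s})\oE(br)=E(r)+J(r),\qquad\oE(tr)\le C\omega(t)\oE(r).
\end{equation}

We begin with a Liouville theorem for the blow-up limits.

\begin{lemma}\label{liou}
Let $v,\mu\ge0$ be continuous on $\bR^n$, with $v\mu=0$. Assume that $v$ is
convex, $v(0)=0$, $v\le C(1+|x|)^{2+s}$, and $D^2\mu=LD^2v$ in distributions.
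Assume also that $\mu\le C|x|^{\lambda-2s}$ in $B_2$ and
$v-G*({\bf1}_{B_2}\mu)\in C^{2,1}(B_1)$. Then $\mu\equiv0$.
\end{lemma}

\noindent{\bf Proof.} Suppose $\mu\not\equiv0$. Then the convex set
$\Lambda=\{v=0\}$ has interior points, and at such points
\begin{equation}\label{conc}
 \p_{ee}\mu(x)=-\int K(x-y)\,\p_{ee}v(dy)\le0 .
\end{equation}
So $\mu$ is concave on $\Lambda$, and hence positive in its interior. As
$\mu(0)=0$, we have $0\in\p\Lambda$, and $\Lambda$ lies in a half-space whose
boundary contains $0$. Choose linearly independent vectors
$e_1,\dots,e_n\in B_1\cap{\rm int}\,\Lambda$. For $0<t\le1$ put
$$
 F(t):=\sum_{i=1}^n\mu(te_i)>0,\qquad
 I(t):=\int\frac{v(y)}{(t+|y|)^{n+2+2s}}\,dy .
$$

{\it Step 1.} We show $-F''\ge cI$. The mean of $v$ over $\p B_R$ is a convex
function of $R$ which vanishes at $0$, so it is at most $R$ times its
derivative. This gives $\int_{B_R}v\le CR^2\Delta v(\overline{B_R})$. By
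(\ref{conc}) and $\sum_i\p_{e_ie_i}v\ge c\Delta v$,
$$
 -F''(t)\ge c\int\frac{\Delta v(dy)}{(t+|y|)^{n+2s}}
 \ge c\int_t^\infty\frac{\Delta v(\overline{B_R})}{R^{n+1+2s}}\,dR\ge cI(t).
$$

{\it Step 2.} We show $F\le Ct^2I$. Let $\rho_t$ be a standard mollifier
supported in $\overline{B_t}$. Then $|D^2(\mu*\rho_t)|=|v*LD^2\rho_t|\le CI(t)$
in $B_{3t}$. Moreover $\mu*\rho_t$ vanishes on an open subset of $B_{3t}$. Hence
$\mu*\rho_t\le Ct^2I(t)$ in $B_{3t}$. On the other hand
$B_{2ct}(te_i)\subset\Lambda$ for some $c>0$, and concavity gives
$\mu\ge\mu(te_i)/2$ on $B_{ct}(te_i)$. The claim follows.

{\it Step 3.} Now $-F''\ge cF/t^2$ and $F(0+)=0$. For $t\le1/2$, concavity
gives $F\ge F(t)/2$ on $[t,3t/2]$. Therefore
$$
 F(t)-\tfrac12F(2t)\ge\tfrac12\int_t^{2t}(2t-\tau)(-F''(\tau))\,d\tau
 \ge cF(t).
$$
It follows that $F(2^{-j})\ge2^{-j(1-\theta)}F(1)$ for some $\theta\in(0,s)$.
By Step 2, $I(2^{-j})\ge c\,2^{j(1+\theta)}$.

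Since $\mu\le C|x|^{\lambda-2s}$ and $1<\lambda<2$, the potential
$G*({\bf1}_{B_2}\mu)$ is affine up to $O(|x|^\lambda)$. Thus
$v=O(|x|^\lambda)$, and $0$ is not a regular point. By (K3), applied with
$U=G*({\bf1}_{B_2}\mu)$, we get $v=O(|x|^{1+2s-\theta/2})$. This gives
$I(t)\le Ct^{-1-\theta/2}$, a contradiction. $\square$

\begin{lemma}\label{mass}
For each $\eta>0$ there is $C_\eta\ge1$ such that
$m^*(r)\le\eta|Q(r)|+C_\eta\oE(r)$ for all $r>0$.
\end{lemma}

\noindent{\bf Proof.} {\it Step 1.} We claim that
\begin{equation}\label{star}
 m(\rho)\le\eta|Q(\rho)|+C_\eta\oE(\rho)
 \quad\mbox{whenever }m^*(\rho)\le2m(\rho).
\end{equation}
Otherwise there are solutions and radii $\rho_k$ such that $m_k:=m(\rho_k)$
satisfies $m^*(\rho_k)\le2m_k$, $|Q(\rho_k)|\le m_k/\eta$ and
$\oE(\rho_k)/m_k\to0$. Since $\oE(\rho)\ge\rho^s$ and
$m(\rho)\le C\rho^{2s-2}$, we have $\rho_k\to0$. Set
$$
 v_k(x):=\frac{v(\rho_kx)}{\rho_k^2m_k},\qquad
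 \varphi_k(x):=\frac{\varphi(\rho_kx)}{\rho_k^2m_k},\qquad
 \mu_k(x):=\frac{\mu(\rho_kx)}{\rho_k^{2-2s}m_k}.
$$
Then $\sup_{B_1}\mu_k=1$ and $\mu_k\le2|x|^{2-2s}\omega(|x|)$. By (\ref{Qt})
and (\ref{supv}), $v_k\le C(1+|x|)^{2+s}$. Moreover $D^3\varphi_k\to0$
uniformly, and $|D^2\varphi_k(x)-D^2\varphi_k(0)|\le o(1)|x|^s$.

For each $R\ge1$, the functions $v_k-G*({\bf1}_{B_R}\mu_k)$ and their third
derivatives are bounded on $B_{R/2}$. By (K2), a subsequence of $(v_k,\mu_k)$
converges locally uniformly to a pair $(v,\mu)$ with $\sup_{B_1}\mu=1$. The
function $v$ is convex, because $E(R\rho_k)/m_k\to0$. For $\xi\in C_c^\infty$,
$$
 \int\mu_kD^2\xi=\int v_k\,LD^2\xi+\int(D^2\varphi_k-D^2\varphi_k(0))\,L\xi,
$$
and $|LD^2\xi|\le C(1+|x|)^{-n-2-2s}$. Hence $D^2\mu=LD^2v$. This contradicts
Lemma \ref{liou}.

{\it Step 2.} Given $r$, choose $t$ with $\omega(t)m^*(r)\le2m(tr)$. Then
$m^*(tr)\le2m(tr)$, and (\ref{star}) applies at $\rho=tr$. By (\ref{Qt}),
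(\ref{Eid}) and $\omega\ge1$,
$$
 m^*(r)\le2\eta|Q(r)|+C\eta\,m^*(r)+CC_\eta\oE(r).
$$
We absorb the second term for small $\eta$ and rename $\eta$. $\square$

\bigskip
The next lemma shows that $\oE$ decays. We use the quantity
$$
 \kappa(r):=\frac{r^{2s-n}\int_{B_r}\mu}{\sup_{\bR^n}G*({\bf1}_{B_r}\mu)},
$$
with $\kappa(r):=0$ if $\mu=0$ in $B_r$. It plays the role of the relative
capacity of $\Lambda\cap B_r$. By (\ref{b}), $2c_0\kappa\le1$.

\begin{lemma}\label{decay}
Let $r>0$ and $a:=E(br)$.
\begin{itemize}
\item[\rm(1)] We have $\kappa(r)a\le CJ(r)$.
\item[\rm(2)] If $v\le Mar^2$ in $B_{2r}$, where $M\ge1$, then
$a\le CM^{n-1}J(r)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Write $J=J(r)$. By (\ref{J}), $r^s\le CJ$ and
$a-E(r)\le J$. For a unit vector $e$ and $0<t<r$, put
$$
 w(x):=\frac{u(x+te)+u(x-te)-2u(x)}{t^2}-\p_{ee}\varphi(0).
$$
Then $Lw\ge0$ outside $\Lambda$. The function $w$ differs from the second
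difference quotient of $v$ by at most $C(|x|+r)^s$. Hence
\begin{equation}\label{w}
 -w\le\left\{\begin{array}{ll}
 C_1r^s&\mbox{on }\Lambda\cap\overline{B_{br/2}},\\
 a+C_1r^s&\mbox{on }\overline{B_{br/2}},\\
 E(2|x|)+C_1|x|^s&\mbox{outside }B_{br/2}.
 \end{array}\right.
\end{equation}

{\it Step 1.} Let $g$ be bounded and continuous, smooth outside $\Lambda$, with
$g\le a$ in $\bR^n$ and $g\le0$ outside $B_{br/4}$. Let $Y:=-w-a+g$, and let
$\overline Y$ be its maximum over $\overline{B_{br/2}}$. We claim that either
$\overline Y\le C_1r^s$, or
\begin{equation}\label{mp}
 \overline Y+r^{-n}\int_{B_r}(\overline Y-Y)
 \le CJ+Cr^{2s}\sup_{\bR^n\setminus\Lambda}|Lg| .
\end{equation}
Indeed, if $\overline Y>C_1r^s$, then by (\ref{w}) the maximum is attained at a
point $x^*\in B_{br/4}\setminus\Lambda$. There
$$
 \int(\overline Y-Y(y))K(x^*-y)\,dy=LY(x^*)\le Lg(x^*).
$$
The integrand is nonnegative in $B_{br/2}$. Outside this ball
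$Y\le E(2|y|)-a+C_1|y|^s$, and (\ref{J}) gives
$$
 \int_{|y|>br/2}\{E(2|y|)-a+C_1|y|^s\}|y|^{-n-2s}\,dy\le Cr^{-2s}J .
$$
This proves (\ref{mp}).

{\it Step 2.} We prove (1), assuming $\kappa=\kappa(r)>0$. Let $U$ be
$G*({\bf1}_{B_r}\mu)$ divided by its supremum, and let $g:=a(U-c_0\kappa)$. By
(\ref{b}), $g$ is admissible in Step 1, and $g\ge c_0\kappa a$ in $B_r$.
Moreover $Lg=0$ outside $\Lambda$. Hence $\overline Y\le CJ$, and
$-w\le a-c_0\kappa a+CJ$ in $B_r$. As $e$ and $t$ are arbitrary,
$E(r)\le a-c_0\kappa a+CJ$. This gives (1).

{\it Step 3.} We prove (2). Take a cutoff $\chi\in C_c^\infty(B_2)$, equal to
$1$ on $B_1$, and put $g:=C_2J\chi(\cdot/r)$ with a large constant $C_2\ge1$.
We may assume $a>C_2J$. Then $g$ is admissible and $E(r)>0$.

By the definition of $E(r)$, there is a direction $e$ such that
$\sup_{B_r}(-w)\ge E(r)-Cr^s\ge a-CJ$ along a sequence $t\to0$. Thus
$\overline Y>C_1r^s$ if $C_2$ is large, and (\ref{mp}) gives
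$\int_{B_r}(w+a)\le CJr^n$. Letting $t\to0$, we see that the nonnegative
measure $a+\p_{ee}v$ satisfies
\begin{equation}\label{up}
 (a+\p_{ee}v)(B_{r/2})\le CJr^n .
\end{equation}

By semiconvexity, $|\nabla v|\le CMar$ in $B_r$. So $v(x)\le ar^2/100$ for
$x\perp e$ with $|x|\le cr/M$. For such $x$, the convex function
$f(\tau):=v(x+\tau e)+a\tau^2/2$ satisfies
$$
 \frac r4\,f''\big((-r/4,r/4)\big)\ge f(r/4)+f(-r/4)-2f(0)
 \ge\frac{ar^2}{16}-\frac{ar^2}{50}.
$$
Integrating in $x$ and comparing with (\ref{up}), we obtain (2). $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{dich}.} Put $r_i:=b^{-i}$, and denote by
$Q_i$, $\oE_i$, $\kappa_i$ the values at $r_i$. By (\ref{Eid}) and Lemma
\ref{decay} (1), there is $c_1\in(0,c_0)$ with
\begin{equation}\label{rec1}
 \oE_i\le(1-c_1\kappa_i)\oE_{i-1}.
\end{equation}
The definitions of $Q$ and $\kappa$ give
\begin{equation}\label{rec2}
 |Q_{i+1}-Q_i|\le Cr_i^{2s-n-2}\int_{B_{r_i}}\mu\le C\kappa_im(r_i).
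\end{equation}
It is essential that the same factor $\kappa_i$ appears in both inequalities.
Let $\eta>0$ be small, depending only on $L$ and $\delta$, and put
$\e:=\eta/C_\eta$.

{\it Case 1.} $\oE_{i-1}<\e|Q_i|$ for some $i\ge0$.

Lemma \ref{mass} and (\ref{rec2}) give
\begin{equation}\label{thin}
 m^*(r_i)+r_i^s\le3\eta|Q_i|,\qquad|Q_{i+1}-Q_i|\le C\eta\kappa_i|Q_i| .
\end{equation}
If $C\eta\le c_1$, then (\ref{rec1}) shows that $\oE_i<\e|Q_{i+1}|$. By
induction, (\ref{thin}) holds for all large $i$. For small $\eta$ it follows
that $|Q_i|=O(r_i^{-\delta})$. Then $v=O(|x|^{2-\delta})$ by (\ref{supv}).

Let $P$ be the quadratic polynomial in (\ref{taylor}) with $r=r_i$. Then
$P\ge-C\eta|Q_i|r_i^2$ in $B_{r_i/2}$, and $P\le C\eta|Q_i|r_i^2$ on
$\Lambda\cap B_{r_i/2}$. Moving from a point $x\in\Lambda\cap B_{r_i/4}$ by the
distance $\sqrt\eta\,r_i$ in the direction $-\nabla P(x)$, we find
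$|\nabla P(x)|\le C\sqrt\eta\,|Q_i|r_i$. This applies also to $x=0$, and so
$|Q_ix|\le C\sqrt\eta\,|Q_i|r_i$. Thus $|x\cdot e|\le C\sqrt\eta\,r_i$, where
$e$ is a unit eigenvector of $Q_i$ whose eigenvalue has the largest modulus.
For small $\eta$, we conclude that $(0,\varphi)\in T_j(\delta)$ for some $j$.

{\it Case 2.} $\e|Q_i|\le\oE_{i-1}$ for all $i\ge0$.

By Lemma \ref{mass}, (\ref{supv}) and (\ref{Eid}),
\begin{equation}\label{flat}
 m(r_i)+r_i^{-2}\sup_{B_{r_i/2}}v\le C\oE_i .
\end{equation}
Let $i\ge1$ and $a:=E(r_{i-1})$. By (\ref{Eid}),
$\oE_{i-1}\le C(a+J(r_i))$. If $a\ge J(r_i)$, then (\ref{flat}) gives
$v\le Car_i^2$ in $B_{2r_i}$, and Lemma \ref{decay} (2) gives $a\le CJ(r_i)$.
So in any case
$$
 \oE_{i-1}\le CJ(r_i)=C(\oE_{i-1}-\oE_i).
$$
Hence $\oE_i\le Cr_i^\alpha$ for some $\alpha\in(0,s)$. Together with
(\ref{flat}) and the boundedness of $v$ and $\mu$, this proves (2). $\square$

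\section{Perturbations of the obstacle}

Thin points are removed in Subsection 4.1 by perturbations which are small in
$C^\infty$. Flat points are removed in Subsection 4.2 by an explicit
construction.

\subsection{Removal of thin points}

In this subsection $s\le1/2$, and $\cX$ carries the $C^\infty$ topology. It is
an open subset of a Fr\'echet space.

\begin{theorem}\label{baire}
There is $\delta>0$, depending only on $L$, such that the set
$$
 \{\varphi\in\cX\;|\;(x,\varphi)\in T_j(\delta)\mbox{ for some }x
 \mbox{ and }j\}
$$
is meagre in $\cX$.
\end{theorem}

Put $\e:=1/(4n+4)$, and fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$.
The theorem rests on a comparison of two solutions at two thin points.

\begin{lemma}\label{trans}
There is $\delta\in(0,\e]$, depending only on $L$, such that for each $j$ there
are $\rho\in(0,1/(4j))$ and $C_j$ with the following property. Let
$(x,\varphi)$, $(x',\varphi')\in T_j(\delta)$ and
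$x,x'\in\overline{B_{\rho/2}(z)}$. Assume that
$\varphi'-\varphi=\ell\,\chi((\cdot-z)/\rho)$ with $\ell$ affine. Then
$$
 \sup_{B_\rho(x)}|\ell|\le C_j|x-x'|^{1-2\e}.
$$
\end{lemma}

\noindent{\bf Proof.} Translate so that $x=0$. Put $d:=|x'|\le\rho$,
$A_0:=\sup_{B_\rho}|\ell|$, and
$$
 \psi:=\varphi'-\varphi,\qquad\nu:=\mu'-\mu,\qquad w:=v'-v=G*\nu-\psi .
$$
Then $w\nu=-v'\mu-v\mu'\le0$. Set $N(r):=r^{2s-n}\int_{B_r}|\nu|$. The
constants $C$ below depend only on $L$.

{\it Step 1.} We claim that, with $\tau:=C/|\log\delta|$,
\begin{equation}\label{cap}
 N(r)\le\tau\sup_{B_{3r}}G*({\bf1}_{B_r}|\nu|)
 \quad\mbox{for }d\le r\le1/(2j).
\end{equation}
Indeed, $\{\nu\ne0\}\cap B_r$ lies within distance $2\delta r$ of the union of
two hyperplanes. Let $\sigma$ be the surface measure on their parts in
$B_{3r}$, which has mass at most $Cr^{n-1}$. Since $s\le1/2$, on
$\{\nu\ne0\}\cap B_r$ we have
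$$
 G*\sigma\ge c\int_{2\delta r}^rt^{2s-2}\,dt\ge cr^{2s-1}|\log\delta| .
$$
Integrating against ${\bf1}_{B_r}|\nu|$ and using Fubini's theorem, we get
(\ref{cap}).

{\it Step 2.} We treat the scales $r\ge\rho$. By Lemma \ref{kato} (1), the
function $S:=|w|+G*|\nu|-2G*|L\psi|$ satisfies $LS\le0$ in $\bR^n$. It tends to
$0$ at infinity, so $S\le0$ by the maximum principle. Hence
$$
 G*|\nu|(y)\le2G*|L\psi|(y)\le CA_0(1+|y|/\rho)^{2s-n}.
$$
Evaluating at $|y|=r$, we find $N(r)\le CA_0(\rho/r)^{n-2s}$. By (\ref{cap}),
also $N(r)\le C\tau A_0$ for $\rho\le r\le1/(2j)$. Thus, if $\rho$ is small
depending on $j$ and $\delta$,
\begin{equation}\label{init}
 \sum_{i=0}^\infty N(8^i\rho)\le C\sqrt\tau A_0 .
\end{equation}

{\it Step 3.} We treat the smaller scales. Put $r_k:=8^{-k}\rho$ and
$h_k:=w-G*({\bf1}_{B_{r_k}}\nu)$. Let $P_k$ be the first order Taylor
polynomial of $h_k$ at $0$, and set
$$
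 p_k:=\sup_{B_{r_k}}|P_k|,\qquad q_k:=\sup_{i\ge0}8^{-3i/2}N(8^ir_k).
$$
Since $\psi$ is affine in $B_\rho$, we have
\begin{equation}\label{hk}
 r_k^2|D^2h_k|\le Cq_k\ \mbox{ in }B_{3r_k/4},\qquad
 p_{k+1}\ge p_k/8-Cq_k .
\end{equation}
We claim that
\begin{equation}\label{qk}
 q_{k+1}\le\max\{8^{-3/2}q_k,\ C\tau(p_k+q_k)\}\quad\mbox{if }r_{k+1}\ge d.
\end{equation}

Rescale so that $r_{k+1}=1$, and put $A:=p_k+q_k$. Take
$\chi_1\in C_c^\infty(B_5)$ with $\chi_1=1$ on $B_4$, and let
$f:=G*({\bf1}_{B_8}\nu)+\chi_1h_k$. In $B_4$ we have $f=w$ and
$|Lf-\nu|\le CA$. By Lemma \ref{kato} (1), the function
$S:=|f|+G*({\bf1}_{B_4}|\nu|)$ satisfies $LS\le CA$ in $B_4$. Moreover
$\int S(1+|y|)^{-n-2s}dy\le CA$. Lemma \ref{kato} (2) gives $S\le CA$ in $B_3$.
Now (\ref{cap}) yields $N(r_{k+1})\le C\tau A$, which proves (\ref{qk}).

{\it Step 4.} Fix $\delta$ small, so that $\tau$ is small. By (\ref{init}),
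$\sup_{B_\rho}|P_0+\ell|\le C\sqrt\tau A_0$. Hence $p_0\ge A_0/2$ and
$q_0\le\tau^{1/3}p_0$. From (\ref{hk}) and (\ref{qk}) we obtain by induction
$$
 q_k\le\tau^{1/3}p_k,\qquad p_k\ge8^{-k(1+\e)}p_0
 \quad\mbox{as long as }r_k\ge d .
$$
The mean of $|w-P_k|$ over $B_{r_k/2}$ is at most $Cq_k$. Therefore, for these
$k$,
$$
 p_k\le C\sup_{B_{r_k}}(v+v')\le Cj\,r_k^{2-\e},
$$
and so $A_0\le C_jr_k^{1-2\e}$. We conclude by choosing $k$ with
$d\le r_k<8d$, or by letting $k\to\infty$ if $d=0$. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{baire}.} Take $\delta$ from Lemma
\ref{trans}, and fix $j$ and the corresponding $\rho$. Cover $\{|x|\le1-1/j\}$
by finitely many balls $B_{\rho/2}(z)$ with $|z|\le1-1/j$. It suffices to show
that each set
$$
 {\mathcal F}:=\{\varphi\in\cX\;|\;(x,\varphi)\in T_j(\delta)
 \mbox{ for some }x\in\overline{B_{\rho/2}(z)}\}
$$
is closed and has empty interior.

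It is closed, because the conditions defining $T_j(\delta)$ are preserved when
$x$ converges, $v$ converges uniformly and $\mu$ converges in distributions.

Next fix $\varphi\in\cX$, and let $Z$ be the set of affine $\ell$ for which
$\varphi+\ell\chi((\cdot-z)/\rho)\in{\mathcal F}$. By Lemma \ref{trans}, the
point $x$ determines $\ell$, and $Z$ is the image of a subset of $\bR^n$ under
a H\"older map with exponent $1-2\e$. Thus
$\dim Z\le n/(1-2\e)<n+1$. Since the affine functions form a space of dimension
$n+1$, there are arbitrarily small $\ell\notin Z$. $\square$

\subsection{Removal of flat points}

Here $s\in(0,1)$ is arbitrary.

\begin{theorem}\label{surg}
Let $\varphi\in\cX$ and $1+s<\beta<\lambda<2+s$. Assume that, for some $M$,
\begin{equation}\label{hyp}
 v(x)+|x-x_0|^{2s}\mu(x)\le M|x-x_0|^\lambda
 \quad\mbox{for all }x\in\bR^n,\ x_0\in D(\varphi).
\end{equation}
Then $\varphi$ is a limit in $C^\beta$ of elements of $\cG$.
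\end{theorem}

\noindent{\bf Proof.} We may assume $\beta\ne2$ and
$D:=D(\varphi)\ne\emptyset$. By (\ref{hyp}), $D$ is compact. Denote by $D_r$
its open $r$-neighbourhood. For small $r$, take
$\zeta\in C_c^\infty(D_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $D_r$, and
$|\nabla^k\zeta|\le C_kr^{-k}$. The constants below do not depend on $r$.

{\it Step 1.} Put $\psi:=\zeta v-G*(\zeta\mu)$. We claim that
$\psi\in C^{2+s}$ and
\begin{equation}\label{cost}
 \|\psi\|_{C^\beta(\bR^n)}\le Cr^{\lambda-\beta}.
\end{equation}
By (\ref{hyp}),
\begin{equation}\label{small}
 0\le\zeta v\le Cr^\lambda,\qquad
 0\le\zeta\mu\le Cr^{\lambda-2s}{\bf1}_{B_1}.
\end{equation}
We first prove that
\begin{equation}\label{local}
 [\nabla^2\psi]_{C^s(B_{r/2}(x))}\le Cr^{\lambda-2-s}
 \quad\mbox{for all }x\in\bR^n.
\end{equation}

If $x\notin D_{3r}$, then $\psi=-G*(\zeta\mu)$ in $B_{r/2}(x)$. There
(\ref{small}) gives $|\nabla^3\psi|\le Cr^{\lambda-3}$, which implies
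(\ref{local}).

Otherwise $|x-x_0|<3r$ for some $x_0\in D$. We move $x_0$ to the origin and
rescale by (\ref{scal}), so that $r=1$. By (\ref{hyp}), the function
$v-G*({\bf1}_{B_{40}}\mu)$ is bounded on $B_{30}$. Since $\lambda<3$, so are its
derivatives of order at least $3$, and hence all its derivatives. Thus (K2)
gives $\|\mu\|_{C^{1-s}(B_6)}\le C$. Take $\chi\in C_c^\infty(B_6)$ with
$\chi=1$ on $B_5$, and write
$$
 \psi=\{\zeta\,G*(\chi\mu)-G*(\zeta\chi\mu)\}
 +\zeta\{v-G*(\chi\mu)\}-G*((1-\chi)\zeta\mu).
$$
The last two terms have bounded third derivatives in $B_4$. Locally,
convolution with $G$ is a classical pseudodifferential operator of order
$-2s$, so its commutator with $\zeta$ has order $-1-2s$. The commutator
therefore maps $C_c^{1-s}(B_6)$ into $C^{2+s}(B_4)$, with a norm controlled by
finitely many derivatives of $\zeta$ (see \cite[Chapter VI, \S3 and \S5]{St}).
This proves (\ref{local}).

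Let $\Delta_h^3$ denote the third difference with step $h$. For $|h|<r/10$,
(\ref{local}) gives $|\Delta_h^3\psi|\le Cr^{\lambda-2-s}|h|^{2+s}$. For
$|h|\ge r/10$, we use (\ref{small}) and
$\|\Delta_h^3G\|_{L^1}\le C|h|^{2s}$ to get
$|\Delta_h^3\psi|\le Cr^{\lambda-2s}|h|^{2s}$. In both cases
$|\Delta_h^3\psi|\le Cr^{\lambda-\beta}|h|^\beta$. Moreover
$|\psi|\le Cr^{\lambda-2s}$. Now (\ref{cost}) follows from the characterization
of H\"older spaces by differences.

{\it Step 2.} We construct the new contact set. By (K4) and a partition of
unity, there is $\Phi\in C^\infty(\bR^n\setminus D)$ such that
$\{\Phi\le0\}=\Lambda\setminus D$ and $\nabla\Phi\ne0$ on $\{\Phi=0\}$. Take
$\xi\in C_c^\infty(D_{r/2})$ with $0\le\xi\le1$ and $\xi=1$ near $D$. By Sard's
theorem, there is $t>0$ such that $-t$ is a regular value of $(1-\xi)\Phi/\xi$
on $\{\xi>0\}$. Put
$$
 \Psi:=(1-\xi)\Phi+t\xi\in C^\infty(\bR^n),\qquad\Lambda':=\{\Psi\le0\}.
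$$
As $\nabla\xi=0$ on $\{\xi=0\}$, we have $\nabla\Psi\ne0$ on all of
$\{\Psi=0\}$. Moreover
\begin{equation}\label{incl}
 \Lambda\setminus D_{r/2}\subset\Lambda'\subset\Lambda .
\end{equation}
Let $U:=G*\Psi_-^{1-s}$. By Lemma \ref{pair}, there is a smooth function $a>0$
such that $U-a\Psi_+^{1+s}\in C^\lambda_{loc}(\bR^n)$.

{\it Step 3.} We construct the new obstacle. The set $\{2\varphi\ge u\}$ is a
compact neighbourhood of $\Lambda$ in $\{\varphi>0\}$. Fix
$\theta\in C_c^\infty(\{\varphi>0\})$, independent of $r$, with
$0\le\theta\le1$ and $\theta=1$ on this set. If $r$ is small, then $\theta=1$ on
$D_{2r}$, and $G*(\zeta\mu)\le u/2$ in $\bR^n$ by (\ref{small}). For $\e>0$
define
$$
 \widehat\mu:=(1-\zeta)\mu+\e\Psi_-^{1-s},\qquad
 \widehat\varphi:=\varphi+\theta\psi+\e\theta(U-a\Psi_+^{1+s}).
$$
A direct computation gives
$$
 \widehat v:=G*\widehat\mu-\widehat\varphi
 =(1-\zeta)v-(1-\theta)\,G*(\zeta\mu)
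 +\e\{(1-\theta)U+\theta a\Psi_+^{1+s}\}.
$$
Where $\theta<1$, we have $\zeta=0$ and $v>u/2$, so $\widehat v>0$. Where
$\theta=1$,
\begin{equation}\label{newv}
 \widehat v=(1-\zeta)v+\e a\Psi_+^{1+s}.
\end{equation}
By (\ref{incl}), $\widehat v\ge0$ vanishes exactly on $\Lambda'$, and
$\widehat\mu\ge0$ vanishes outside $\Lambda'$. Hence $G*\widehat\mu$ is the
solution of (\ref{op}) with obstacle $\widehat\varphi$. The function
$\widehat\mu$ is continuous, and it is positive in the interior of $\Lambda'$.
Together with (\ref{newv}), this shows that $D(\widehat\varphi)=\emptyset$.

{\it Step 4.} By (\ref{cost}), we can make
$\|\widehat\varphi-\varphi\|_{C^\beta}$ arbitrarily small, choosing first $r$
and then $\e$. Note that no bound on the geometry of $\Lambda'$ is needed,
since $\e$ is chosen last. The function $\widehat\varphi-\varphi$ belongs to
$C^\lambda$ and has compact support in $B_1$. Mollifying it, we obtain
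$\varphi_k\in\cX$ converging to $\widehat\varphi$ in $C^\beta$. By Corollary
\ref{closed}, $\varphi_k\in\cG$ for large $k$. $\square$

\section{Proofs of main results}

By Corollary \ref{closed}, $\cX\setminus\cG$ is closed in $\cX$ with respect to
the $C^\beta$ norm for every $\beta>1+s$. So only density remains to be shown.

\bigskip
\noindent{\bf Proof of Theorem \ref{main2}.} Take $\delta$ from Theorem
\ref{baire}, and then $\alpha$ from Theorem \ref{dich}. By Baire's theorem, any
element of $\cX$ can be approximated in $C^\infty$ by obstacles
$\varphi\in\cX$ which have no thin points. For such $\varphi$, Theorem
\ref{dich} gives (\ref{hyp}) with $\lambda=2+\alpha$. By Theorem \ref{surg},
$\varphi$ lies in the $C^\beta$ closure of $\cG$ for all $\beta<2+\alpha$.
$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{main1}.} The case $s\le1/2$ is contained in
Theorem \ref{main2}. If $s>1/2$, then $\lambda_*=2$. By Theorem \ref{growth},
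every $\varphi\in\cX$ satisfies (\ref{hyp}) with any $\lambda\in(\beta,2)$, and
Theorem \ref{surg} applies. $\square$

\section{Appendix}

\subsection{Two inequalities for subsolutions}

The first assertion below is a form of Kato's inequality, and the second one is
the usual local bound for subsolutions. Equations and inequalities are meant in
distributions.

\begin{lemma}\label{kato}
{\rm(1)} Let $f$ be bounded and continuous on $\bR^n$. Assume that $Lf=\nu+g$
and $f\nu\le0$ in an open set $W$, where $\nu,g\in L^\infty(W)$. Then
$L|f|\le-|\nu|+2|g|$ in $W$.

{\rm(2)} Let $S\ge0$ be bounded and continuous on $\bR^n$, with $LS\le A$ in
$B_4$ for a constant $A\ge0$. Then
$$
 S\le CA+C\int S(y)(1+|y|)^{-n-2s}\,dy\quad\mbox{in }B_3 .
$$
\end{lemma}

\noindent{\bf Proof.} (1) For a smooth convex function $H$, the inequality
$LH(f)\le H'(f)Lf$ holds pointwise when $f$ is smooth, and it extends to our
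$f$ by mollification. Approximating $t_+$ in two ways, we get
$$
 Lf_+\le{\bf1}_{\{f>0\}}(\nu+g),\qquad Lf_+\le{\bf1}_{\{f\ge0\}}(\nu+g).
$$
So $Lf_+$ is a Radon measure in $W$, bounded above by the minimum of the two
right-hand sides. Since $f\nu\le0$, this minimum is at most $-\nu_-+|g|$. In
the same way $Lf_-\le-\nu_++|g|$. Adding the two inequalities gives (1).

(2) Write $G=G_0+G_1$, where $G_0\ge0$ is supported in $B_{1/2}$ and $G_1$ is
smooth. The function $LG_1$ is bounded, and equals $-LG_0$ outside the origin.
Hence $|LG_1|\le C(1+|y|)^{-n-2s}$. The assertion follows from
$S=G_0*LS+(LG_1)*S$. $\square$

\subsection{The potential of a smooth contact set}

\begin{lemma}\label{pair}
Let $\Psi\in C^\infty(\bR^n)$. Assume that $\{\Psi\le0\}$ is compact and that
$\nabla\Psi\ne0$ on $\{\Psi=0\}$. Then there is a positive
$a\in C^\infty(\bR^n)$ such that
$G*\Psi_-^{1-s}-a\Psi_+^{1+s}\in C^\gamma_{loc}(\bR^n)$ for all $\gamma<2+s$.
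\end{lemma}

\noindent{\bf Proof.} Take a positive smooth function $a$ such that
$$
 a=\frac{\Gamma(2-s)}{\Gamma(2+s)\,\cA(\nabla\Psi)}
 \quad\mbox{near }\{\Psi=0\}.
$$
Both $G*\Psi_-^{1-s}$ and $a\Psi_+^{1+s}$ are smooth away from $\{\Psi=0\}$.
Near a point of this hypersurface we use coordinates $(y',y_n)$ with
$y_n=\Psi$. Away from $\tau=0$, the Fourier transform of $t_\pm^p$ is
$\Gamma(1+p)(\pm i\tau)^{-1-p}$. Hence, modulo smooth functions, $\Psi_-^{1-s}$
is a conormal distribution
$$
 \frac1{2\pi}\int e^{iy_n\tau}k(y',\tau)\,d\tau
$$
with amplitude $k=\Gamma(2-s)(-i\tau)^{s-2}$ for $|\tau|\ge1$.

A pseudodifferential operator preserves such distributions. Modulo amplitudes
of one order lower, it multiplies the amplitude by its principal symbol
restricted to the conormal bundle (see \cite[Section 18.2]{Ho}). Convolution
with $G$ has principal symbol $1/\cA$, and
$\cA(\tau\nabla\Psi)=(i\tau)^s(-i\tau)^s\cA(\nabla\Psi)$. Therefore
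$G*\Psi_-^{1-s}$ has amplitude
$$
 \frac{\Gamma(2-s)(-i\tau)^{s-2}}{(i\tau)^s(-i\tau)^s\cA(\nabla\Psi)}
 =a(y',0)\,\Gamma(2+s)(i\tau)^{-2-s}
$$
modulo symbols of order $-3-s$. The function $a\Psi_+^{1+s}$ has the same
amplitude modulo such symbols. Finally, an amplitude of order $-3-s$ defines a
function of class $C^\gamma$ for every $\gamma<2+s$. $\square$

\begin{thebibliography}{99}
\bibitem{AR} N. Abatangelo and X. Ros-Oton, Obstacle problems for
integro-differential operators: higher regularity of free boundaries,
Adv. Math. 360 (2020), 106931.
\bibitem{Ca} L. Caffarelli, The regularity of free boundaries in higher
dimensions, Acta Math. 139 (1977), 155--184.
\bibitem{CRS} L. Caffarelli, X. Ros-Oton and J. Serra, Obstacle problems for
integro-differential operators: regularity of solutions and free boundaries,
Invent. Math. 208 (2017), 1155--1211.
\bibitem{CSS} L. Caffarelli, S. Salsa and L. Silvestre, Regularity estimates for
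the solution and the free boundary of the obstacle problem for the fractional
Laplacian, Invent. Math. 171 (2008), 425--461.
\bibitem{CC} M. Carducci and R. Colombo, Generic regularity of free boundaries
in the obstacle problem for the fractional Laplacian, arXiv:2412.16066.
\bibitem{FR1} X. Fern\'andez-Real and X. Ros-Oton, Free boundary regularity for
almost every solution to the Signorini problem, Arch. Ration. Mech. Anal. 240
(2021), 419--466.
\bibitem{FR2} X. Fern\'andez-Real and X. Ros-Oton, Integro-Differential Elliptic
Equations, Birkh\"auser, 2024.
\bibitem{FT} X. Fern\'andez-Real and C. Torres-Latorre, Generic regularity of
free boundaries for the thin obstacle problem, Adv. Math. 433 (2023), 109323.
\bibitem{FRS1} A. Figalli, X. Ros-Oton and J. Serra, Generic regularity of free
boundaries for the obstacle problem, Publ. Math. IH\'ES 132 (2020), 181--292.
\bibitem{FRS2} A. Figalli, X. Ros-Oton and J. Serra, Regularity theory for
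nonlocal obstacle problems with critical and subcritical scaling, preprint,
2023.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators III, Springer, 1985.
\bibitem{Ki} S. Kim, Generic regularity for the classical obstacle problem in
dimension five, arXiv:2611.39276.
\bibitem{Mo} R. Monneau, On the number of singularities for the obstacle problem
in two dimensions, J. Geom. Anal. 13 (2003), 359--389.
\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre and M. Weidner, Semiconvexity
estimates for nonlinear integro-differential equations, Comm. Pure Appl. Math.
78 (2025); arXiv:2306.16751.
\bibitem{Sc} D. G. Schaeffer, An example of generic regularity for a non-linear
elliptic equation, Arch. Ration. Mech. Anal. 57 (1974), 134--141.
\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional
power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007), 67--112.
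\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Six} Generic regularity for the classical obstacle problem in dimension
six, preprint, arXiv:2612.20733.
\end{thebibliography}

\end{document}
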